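\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Ot}{\tilde O}
\title{Exact evidence: a quasi-linear algorithm for polynomial models of count data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scientific hypotheses are often compared by their Bayesian evidence, the likelihood of the data averaged over the unknown parameters. When the data are counts and the model is polynomial, the evidence is a rational number, and the BootLoops toolkit computes it exactly for small evolutionary trees and for mixtures. The cost of these computations is a power of the sample size $N$ that rises with the number of parameters: about $N^6$ for four species and $N^8$ for five. We show that this power can always be lowered to one. For every polynomial model with Beta or Dirichlet priors, and for every dataset, the exact evidence can be computed in $O(N\log^3N)$ bit operations. The constant is $(2D)^{O(d)}$ for $d$ parameters, degrees summing to $D$ and coefficients of bounded size. The method exchanges the factors of the likelihood for powers of a single auxiliary polynomial, by an explicit recurrence whose denominators never vanish. It covers trees on any fixed number of species, including models with unequal base frequencies and rate classes for which BootLoops returns only an enclosure. A randomized version tests two evidences for an exact tie in about $\sqrt N$ operations. The dependence on $N$ is optimal up to logarithms, and under the exponential time hypothesis so is the order of the exponent of $D$.
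\end{abstract}

\section{Introduction}

The rule for comparing two statistical models is much older than the means of applying it. One integrates the likelihood of each model against its prior and takes the ratio~\cite{Kass}. The integral, called the evidence, has a closed form for a coin, but for an evolutionary tree it is normally estimated by sampling~\cite{Xie}. Exact answers came later. Lin, Sturmfels and Xu computed them for mixtures and small samples~\cite{LSX}. More recently, Schwartz's BootLoops~\cite{BootLoops} treated evidence integrals as members of the same class as Feynman integrals, and made their exact evaluation one of its four kinds of computation. It reports exact rational evidences for trees on four and five species.

The obstacle to going further is the amount of data. BootLoops expands the likelihood into monomials, integrates them modulo primes and reconstructs the fraction. With $N$ sites and $d$ branches there are up to $(N+1)^d$ monomials, and the number of primes grows linearly with $N$. By our count the work is then of order $N^{d+1}$, up to logarithms. Yet the answer has only $O(N)$ digits. Reference~\cite{BootLoops} also reports a recurrence for four species, found by computer algebra, but gives no cost bound for it.

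This paper closes the gap between the work and the length of the answer. We give one algorithm, valid for all polynomial models and all counts, whose cost for a fixed model is $O(N\log^3N)$ (Theorem~\ref{thm:main} and Table~\ref{tab:cost}). The polynomials may be singular, may share factors and may vanish on the domain. The algorithm needs no basis of master integrals and no search for a recurrence, because its matrices are given by a formula.

\begin{table}[t]
\centering
\caption{Growth of the cost of an exact evidence with the sample size $N$, for a fixed model and up to logarithms. The first three entries of the middle column are our counts for the monomial sum described in Ref.~\cite{BootLoops}. The last two count arithmetic operations in Algorithm~4.1 of Ref.~\cite{LSX}. The right column counts bit operations. Its constants are large (Section~\ref{sec:outlook}).}
\label{tab:cost}
\smallskip\small
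\begin{tabular}{@{}lll@{}}
\toprule
Model & Earlier method & This paper\\
\midrule
Jukes--Cantor, four species & $N^6$ & $N$\\
Jukes--Cantor, five species & $N^8$ & $N$\\
Jukes--Cantor, $s$ species & $N^{2s-2}$ & $N$\\
Tamura--Nei or HKY, with rational rate classes & enclosure in Ref.~\cite{BootLoops} & $N$\\
Mixture of two coins, four tosses & $N^3$ & $N$\\
Mixture of two independent $4\times4$ tables & $N^8$ & $N$\\
\bottomrule
\end{tabular}
\end{table}

Recurrences in the counts have been used before. If the counts are multiples of one fixed vector, creative telescoping~\cite{WZ} gives a recurrence in the multiplier, and binary splitting~\cite{Chudnovsky} evaluates it in quasi-linear time. That recurrence depends on the vector, however, and real counts rarely have a large common factor. Contiguity matrices for general exponents can be computed from twisted cohomology~\cite{MT}. Their entries are rational functions of the exponents, and the theory assumes a genericity condition that integer counts violate, so a path of integer steps may meet a pole. Matrix recurrences have been made to work for special families built from linear forms, notably two-way contingency tables~\cite{GM,TGKT} and closed queueing networks~\cite{Casale}. For arbitrary polynomials, exact integration over a simplex is known to be NP-hard in general and to take polynomial time in a fixed number of variables~\cite{Baldoni}. We know of no earlier quasi-linear bound for arbitrary polynomials and arbitrary counts.

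The idea that removes the poles comes from number theory. To count points on varieties over finite fields, Harvey~\cite{Harvey} computes coefficients of a high power of a homogeneous polynomial by exchanging it, one factor at a time, with a Fermat polynomial. The denominators then come from the Fermat polynomial alone. We adapt his exchange from coefficients to integrals. This requires a version for a bounded domain with a Beta weight, a way to lower many unequal exponents together, and a second recurrence for the integrals left at the end. The fast matrix products that we then apply are standard~\cite{Chudnovsky,BGS}. Section~\ref{sec:rec} states the result and derives the recurrences, Section~\ref{sec:cost} bounds their cost, Section~\ref{sec:apps} applies them, Section~\ref{sec:lower} gives lower bounds, and Section~\ref{sec:outlook} concludes.

\section{The recurrence}\label{sec:rec}

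The evidence can be written as a product of at most $2N+1$ matrices whose size does not depend on $N$. About half of them replace the likelihood by a power of an auxiliary polynomial, and the rest integrate that power. We first fix the class of integrals and then construct the two sets of matrices.

\subsection{The problem class}

Let $P_1,\dots,P_K$ be nonconstant polynomials with rational coefficients in $x=(x_1,\dots,x_d)$. In a statistical model $P_k(x)$ is the probability of outcome $k$, which has been observed $u_k$ times. Under the prior the $x_i\in[0,1]$ are independent, with densities proportional to $x_i^{\alpha_i-1}(1-x_i)^{\beta_i-1}$ for positive rationals $\alpha_i,\beta_i$. Writing $\E$ for the prior average, the evidence is
\begin{equation}
Z(u)=\E[P^u],\qquad P^u=\prod_{k=1}^K P_k^{u_k}.
\label{eq:Z}
\end{equation}
The evidence integrals of Ref.~\cite{BootLoops} are the case $\beta_i=1$. Dirichlet priors reduce to this form (Section~\ref{sec:mix}).

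We measure the problem by
\[
N=\sum_k u_k\ge2,\qquad n=\max_k u_k,\qquad D=\sum_k\deg P_k .
\]
We write the coefficients of the $P_k$ and the numbers $\alpha_i,\beta_i$ over a common denominator $\nu$, and suppose that $\nu$ and all the numerators have at most $\tau$ bits. The symbol $\Ot$ suppresses powers of $\log N$ and $\log D$.

\begin{theorem}\label{thm:main}
The following hold for all nonnegative integer counts $u$.
\begin{enumerate}
\item[(a)] A deterministic algorithm computes $Z(u)$ in lowest terms in
\[
(2D)^{O(d)}\,L\log^2L,\qquad L=N(\tau+\log N),
\]
bit operations, with absolute implied constants. For a fixed model this is $O(N\log^3N)$.
\item[(b)] Fix $d$. For every prime $p>p_0=\nu\bigl[(N+2d)D+\sum_i(\alpha_i+\beta_i)\bigr]$, the residue of $Z(u)$ modulo $p$ can be computed with $\Ot(D^dN)$ operations in $\mathbb F_p$, storing $O(D^d)$ field elements.
\item[(c)] For two fixed models and samples of size at most $N$, equality of the two evidences can be tested in expected $\Ot(\sqrt N)$ bit operations. Equal evidences are always declared equal, and unequal ones are declared unequal with probability at least $1/2$.
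\end{enumerate}
\end{theorem}

The only property of the prior that the recurrences use is integration by parts. Put
\[
\delta_i=x_i(1-x_i)\frac{\partial}{\partial x_i},\qquad \ell_i=\alpha_i-(\alpha_i+\beta_i)x_i .
\]
For any polynomial $H$, the function $x_i^{\alpha_i}(1-x_i)^{\beta_i}H$ vanishes at $x_i=0$ and $x_i=1$. Its $x_i$-derivative therefore integrates to zero, which says that
\begin{equation}
\E[(\delta_i+\ell_i)H]=0 .
\label{eq:ibp}
\end{equation}

\subsection{The auxiliary polynomial}

Define
\begin{equation}
G=1+\sum_{i=1}^d x_i^D,\qquad g_i=x_i^D(1-x_i),\qquad\text{so that}\qquad \delta_iG=D\,g_i .
\end{equation}
Let $h=(d+1)D$, and let $V$ be the space of rational polynomials of total degree at most $h$. Its dimension is
\begin{equation}
R=\binom{h+d}{d}\le\Bigl(\frac{e(h+d)}{d}\Bigr)^{d}\le(9D)^d .
\label{eq:R}
\end{equation}
We call the set of exponents $\{0,\dots,D\}^d$ the \emph{box}. The polynomials $G,g_1,\dots,g_d$ have no common zero, and the next lemma expresses this fact with control of the degrees.

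\begin{lemma}\label{lem:split}
Every $q\in V$ can be written as
\begin{equation}
q=A_0\,G+\sum_{i=1}^dA_i\,g_i,\qquad \deg A_0\le h-D,\qquad \deg A_i\le h-D-1\quad(i\ge1).
\label{eq:split}
\end{equation}
The maps $q\mapsto A_i$ constructed below are linear, and their matrices in the monomial basis become integral after multiplication by $(d+1)!$.
\end{lemma}

\begin{proof}
For any polynomial $f$, let $\bar f$ be the result of replacing each exponent $a_i$ by $\min(a_i,D)$. For $j>D$ we have
\[
x_i^j=x_i^D-g_i\,(1+x_i+\dots+x_i^{j-D-1}).
\]
Applying this to one variable after another gives
\begin{equation}
f=\bar f+\sum_iB_i(f)\,g_i,\qquad \deg B_i(f)\le\deg f-D-1,
\label{eq:fold}
\end{equation}
where each $B_i$ is a linear map with integer coefficients. The two terms of $x^ag_i$ have the same image under $f\mapsto\bar f$. Hence $f$ lies in the ideal $I=(g_1,\dots,g_d)$ if and only if $\bar f=0$.

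Next we invert $G$ modulo $I$. Put $y_i=x_i^D$, so that $y_i^2-y_i\in I$, and let
\[
\Gamma=\sum_{J\subseteq\{1,\dots,d\}}\frac{(-1)^{|J|}}{|J|+1}\prod_{i\in J}y_i=\int_0^1\prod_{i=1}^d(1-ty_i)\,dt .
\]
At a point $y\in\{0,1\}^d$ with $j$ coordinates equal to one, $\Gamma=1/(j+1)$ and $G=j+1$. Thus $\Gamma G-1$, as a polynomial in $y$, vanishes on $\{0,1\}^d$. It therefore lies in the ideal generated by the $y_i^2-y_i$, and so in $I$.

Now take $A_0=\overline{q\Gamma}$. Its exponents lie in the box, so $\deg A_0\le dD=h-D$. The polynomial $f=q-A_0G$ has degree at most $h$ and lies in $I$. Equation~\eqref{eq:fold} then gives Eq.~\eqref{eq:split} with $A_i=B_i(f)$. The only denominators are those of $\Gamma$.
\end{proof}

\subsection{The exchange step}

We lower all the positive counts at once. Given $u\ne0$, let $S=\{k:u_k>0\}$, and obtain $u'$ from $u$ by subtracting one from each count in $S$. Put
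\begin{equation}
F=\prod_{k\in S}P_k,\qquad F_i=\sum_{k\in S}u_k\,(\delta_iP_k)\prod_{j\in S\setminus\{k\}}P_j .
\label{eq:F}
\end{equation}
Then $\deg F\le D$ and $\deg F_i\le D+1$, and
\begin{equation}
P^u=F\,P^{u'},\qquad \delta_iP^u=F_i\,P^{u'} .
\label{eq:lower}
\end{equation}
Because the counts are lowered together, the derivative in Eq.~\eqref{eq:lower} puts no $P_k$ in a denominator.

\begin{lemma}\label{lem:exchange}
For $u\neq0$, $m\ge0$ and $q\in V$, take the $A_i$ from Lemma~\ref{lem:split} and define
\begin{equation}
\Phi_{u,m}\,q=FA_0-\frac1{(m+1)D}\sum_{i=1}^d\Bigl[F\,(\delta_i+\ell_i)A_i+F_iA_i\Bigr].
\label{eq:Phi}
\end{equation}
Then $\Phi_{u,m}$ is a linear map from $V$ to $V$, and
\begin{equation}
\E\bigl[q\,P^uG^m\bigr]=\E\bigl[(\Phi_{u,m}q)\,P^{u'}G^{m+1}\bigr].
\label{eq:exchange}
\end{equation}
\end{lemma}

\begin{proof}
The operator $\delta_i+\ell_i$ raises degrees by at most one. The bounds in Eq.~\eqref{eq:split} then show that every term of Eq.~\eqref{eq:Phi} has degree at most $h$.

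Insert Eq.~\eqref{eq:split} into the left side of Eq.~\eqref{eq:exchange}. The term $A_0G$ contributes $\E[FA_0P^{u'}G^{m+1}]$. For the term $A_ig_i$, apply Eq.~\eqref{eq:ibp} to $H=A_iP^uG^{m+1}$. By the product rule and Eq.~\eqref{eq:lower},
\[
0=(m+1)D\;\E\bigl[A_ig_iP^uG^m\bigr]+\E\Bigl[\bigl(F(\delta_i+\ell_i)A_i+F_iA_i\bigr)P^{u'}G^{m+1}\Bigr].
\]
Solving for the first average and summing over $i$ gives Eq.~\eqref{eq:exchange}.
\end{proof}

The counts and the coefficients of the $P_k$ enter Eq.~\eqref{eq:Phi} polynomially. This is why no dataset and no model is exceptional.

To iterate, let $u^{(m)}$ have entries $\max(u_k-m,0)$, and write $\Phi_m=\Phi_{u^{(m)},m}$. Start from $q_0=1$ and set $q_{m+1}=\Phi_mq_m$. Since $u^{(n)}=0$,
\begin{equation}
Z(u)=\E[q_nG^n],\qquad q_n\in V .
\label{eq:reduced}
\end{equation}

For a small example, take a coin with a uniform prior that lands heads twice. Here $P_1=x$, $D=1$, $G=1+x$ and $g_1=x(1-x)$. Lemma~\ref{lem:split} gives $1=(1-x/2)G-g_1/2$, and two steps of Eq.~\eqref{eq:Phi} give
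\[
q_1=\tfrac52(x-x^2),\qquad q_2=-\tfrac52x+\tfrac{15}4x^2 .
\]
Direct integration confirms that $\E[x^2]$, $\E[q_1\,x(1+x)]$ and $\E[q_2(1+x)^2]$ all equal $1/3$.

\subsection{Moments of the auxiliary polynomial}

Equation~\eqref{eq:reduced} leaves us with the moments
\[
c_m(a)=\E[x^aG^m]
\]
at $m=n$ and $|a|=\sum_ia_i\le h$. They can be computed by a second recurrence, which starts from the Beta moments $c_0(a)=\prod_i(\alpha_i)_{a_i}/(\alpha_i+\beta_i)_{a_i}$. Here $(\alpha)_j$ is the rising factorial.

Let $e_i$ be the $i$th unit vector, and let $a^{i\to j}$ be $a$ with its $i$th entry replaced by $j$. On functions $c$ of the exponent, define
\begin{align}
(T_ic)(a)&=\sum_{j=0}^{a_i-1}\Bigl[(j+\alpha_i+\beta_i)\,c(a^{i\to j+1})-(j+\alpha_i)\,c(a^{i\to j})\Bigr],\qquad T=\sum_iT_i,\label{eq:T}\\
(Uc)(a)&=c(a)+\sum_ic(a^{i\to D}).
\end{align}

\begin{lemma}\label{lem:moments}
For $m\ge1$ and all $a$ and $i$,
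\begin{align}
c_{m-1}(a+De_i)&=c_{m-1}(a^{i\to D})-\frac{(T_ic_m)(a)}{mD},\label{eq:shift}\\
(mD+T)\,c_m&=mD\;U c_{m-1}.\label{eq:step}
\end{align}
\end{lemma}

\begin{proof}
Let $b=a^{i\to j}$ and apply Eq.~\eqref{eq:ibp} to $H=x^bG^m$. Since $(\delta_i+\ell_i)x^b=(j+\alpha_i)x^b-(j+\alpha_i+\beta_i)x^{b+e_i}$, we get
\[
(j+\alpha_i+\beta_i)\,c_m(b+e_i)-(j+\alpha_i)\,c_m(b)=mD\bigl[c_{m-1}(a^{i\to j+D})-c_{m-1}(a^{i\to j+D+1})\bigr].
\]
Sum over $0\le j<a_i$. The left side becomes $(T_ic_m)(a)$ and the right side telescopes, which proves Eq.~\eqref{eq:shift}. The definition of $G$ gives $c_m(a)=c_{m-1}(a)+\sum_ic_{m-1}(a+De_i)$. Substituting Eq.~\eqref{eq:shift} here proves Eq.~\eqref{eq:step}.
\end{proof}

For $a$ in the box, $(Tc)(a)$ and $(Uc)(a)$ involve only values of $c$ on the box. Moreover $(Tc)(a)$ involves only exponents that are componentwise at most $a$. So $T$ is triangular, and its diagonal entries are
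\begin{equation}
t(a)=\sum_{i:\,a_i>0}(a_i-1+\alpha_i+\beta_i)\ge0 .
\label{eq:diag}
\end{equation}
Hence $mD+T$ is invertible for every $m\ge1$. On the box,
\begin{equation}
c_m=\Psi_mc_{m-1},\qquad \Psi_m=mD\,(mD+T)^{-1}U,
\label{eq:Psi}
\end{equation}
with matrices of size $(D+1)^d\le R$.

It remains to pass from the box to all $|a|\le h$. Let $w(a)=\sum_i\lceil\max(a_i-D,0)/D\rceil$, which vanishes exactly on the box. A nonzero term of this sum is smaller than $a_i/D$, so $|a|\le h$ implies $w(a)\le d$. If $a_i>D$, Eq.~\eqref{eq:shift} applied to $a-De_i$ reads
\begin{equation}
c_m(a)=c_m(a^{i\to D})-\frac{(T_ic_{m+1})(a-De_i)}{(m+1)D}.
\label{eq:extend}
\end{equation}
Every exponent on the right has smaller $w$ and smaller total degree than $a$. By induction on $w$, each $c_n(a)$ with $|a|\le h$ is a linear combination of the box values of $c_n,\dots,c_{n+d}$. At most $(d+1)R$ intermediate values occur. By Eq.~\eqref{eq:Psi} the box values at levels $n+1,\dots,n+d$ are linear in those at level $n$. Let $X$ be the resulting matrix, which takes $c_n$ on the box to $c_n$ on $|a|\le h$.

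Identifying polynomials with their coefficient vectors, Eq.~\eqref{eq:reduced} becomes
\begin{equation}
Z(u)=\bigl(\Phi_{n-1}\cdots\Phi_1\Phi_0\,1\bigr)^{\mathsf T}\;X\;\Psi_n\cdots\Psi_2\Psi_1\;c_0 .
\label{eq:product}
\end{equation}

\section{The cost}\label{sec:cost}

The three parts of Theorem~\ref{thm:main} correspond to three ways of evaluating Eq.~\eqref{eq:product}. We multiply the matrices over the integers, apply them one by one modulo a prime, or multiply them in blocks modulo a prime.

\subsection{Exact evaluation}

We use two standard bounds. Integers of $t$ bits can be multiplied in $O(t\log t)$ bit operations~\cite{HvdH}, and their greatest common divisor can then be found in $O(t\log^2t)$~\cite{Schonhage}. Note also that $d$, $h$ and $K\le D$ are all at most $R$.

Each factor in Eq.~\eqref{eq:product} is an integer matrix or vector divided by one integer, and all these integers have at most
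\[
b=R^{O(1)}(\tau+\log N)
\]
bits. For $\Phi_m$ this follows from Eqs.~\eqref{eq:F} and~\eqref{eq:Phi}, with denominator $\nu^{K+1}(d+1)!\,(m+1)D$. For $\Psi_m$ it follows from Cramer's rule and Hadamard's bound, with denominator $\det[\nu(mD+T)]$. For $X$ the recursion~\eqref{eq:extend} has depth at most $d$, and a denominator is $\prod_{m=n+1}^{n+d}\nu mD\det[\nu(mD+T)]$. For $c_0$ it is immediate. Each factor is constructed from its formula by $R^{O(1)}$ operations on integers of this size, using fraction-free elimination for $\Psi_m$.

Multiply the integer matrices along a balanced binary tree, and do the same with the denominators. A product of $j$ factors has entries of at most $j(b+\log_2R)$ bits. One level of the tree therefore costs $R^{O(1)}L\log L$ bit operations, and there are $O(\log N)$ levels. The final numerator and denominator have $R^{O(1)}L$ bits, and one greatest common divisor puts the fraction in lowest terms. The total is $R^{O(1)}L\log^2L$. With Eq.~\eqref{eq:R} this proves part~(a).

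\subsection{Residues}

The recurrences divide only by products of the following positive integers:
\begin{itemize}
\item $\nu$ and $1,\dots,d+1$;
\item $mD$ and $\nu(mD+t(a))$, for $1\le m\le n+d$ and $a$ in the box;
\item $\nu(\alpha_i+\beta_i+j)$, for $0\le j<D$.
\end{itemize}
All of them are at most $p_0$. The whole computation is thus valid modulo every prime $p>p_0$, and there are no unlucky primes to detect.

Now fix $d$, and apply the maps to vectors without forming their matrices. In an exchange step every polynomial has degree $O(D)$. A product of two of them costs $\Ot(D^d)$ field operations, by Kronecker substitution and fast univariate multiplication~\cite{GG}. The maps in Eq.~\eqref{eq:fold} are running sums along coordinate lines, and cost $O(D^d)$. The polynomials of Eq.~\eqref{eq:F} are built along a binary tree over $S$, by the rule
\[
(F,F_i)\cdot(\tilde F,\tilde F_i)=(F\tilde F,\;F_i\tilde F+F\tilde F_i).
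\]
The degrees on each level of the tree sum to $O(D)$, so this also costs $\Ot(D^d)$.

The sums in Eq.~\eqref{eq:T} are running sums as well. Hence Eq.~\eqref{eq:step} is solved by forward substitution in $O(D^d)$ operations, and Eq.~\eqref{eq:extend} costs $O(D^d)$ in total. There are $O(N)$ steps, and only a bounded number of vectors is kept at any time. This proves part~(b).

\subsection{Exact ties}

A tie between two hypotheses can be tested with fewer operations than it takes to write down their evidences. We use the following result~\cite{Chudnovsky,BGS}. If $M(z)$ is a square matrix of fixed size whose entries are polynomials of fixed degree over $\mathbb F_p$, then the product of $r$ consecutive values of $M$ can be computed in $\sqrt r\,(\log r)^{O(1)}$ field operations.

Fix the model. The exchange steps fall into at most $K$ runs on which the set $S$ is constant. Within a run the counts are $u_k-m$, so the entries of $(m+1)\Phi_m$ are linear polynomials in $m$. The scalar $\det(mD+T)$ and the entries of $\det(mD+T)\Psi_m$ are polynomials in $m$ of bounded degree. The quoted result, applied to these matrices and scalars, gives $Z(u)$ modulo any $p>p_0$ in $\Ot(\sqrt N)$ field operations.

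By the proof of part~(a), the difference of two evidences has a numerator of $O(N\log N)$ bits. If the difference is nonzero, that numerator has $O(N\log N)$ prime divisors. Choose $p$ uniformly among the primes in $[CN^2,2CN^2]$, where the constant $C$ depends on the two models. This takes expected time polynomial in $\log N$. For $C$ large enough, $p$ exceeds both values of $p_0$, and by Chebyshev's estimate at most half of these primes divide a nonzero numerator. Comparing the two residues proves part~(c). \qed

\section{Evidence integrals in other forms}\label{sec:apps}

Several models take the form of Eq.~\eqref{eq:Z} only after a change of variables. We treat mixtures first, since trees with rate classes use the same substitution.

\subsection{Mixtures}\label{sec:mix}

A Dirichlet vector $(\theta_1,\dots,\theta_r)$ with parameters $(a_1,\dots,a_r)$ can be written as
\begin{equation}
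\theta_j=x_j\prod_{l<j}(1-x_l)\quad(j<r),\qquad \theta_r=\prod_{l<r}(1-x_l),
\label{eq:stick}
\end{equation}
where the $x_j$ are independent Beta variables with parameters $(a_j,\,a_{j+1}+\dots+a_r)$. The substitution is polynomial, so Theorem~\ref{thm:main} applies to any product of simplices.

\begin{corollary}
For a fixed polynomial model with rational coefficients on a product of simplices, with independent Dirichlet priors of rational parameters, the exact evidence can be computed in $O(N\log^3N)$ bit operations.
\end{corollary}

This includes the mixtures of independence models of Ref.~\cite{LSX}, with any fixed number of components. For two components, Algorithm~4.1 of that paper takes $O(N^{d_0+1})$ operations, where $d_0$ is the rank of the matrix defining the model. The mixture of two coins in Table~\ref{tab:cost} has $d_0=2$, and the $4\times4$ table has $d_0=7$. Posterior moments have the same quasi-linear cost, since a monomial in the parameters is one more factor with count one.

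\subsection{Phylogenetics}

Consider an unrooted binary tree on $s$ species, with $2s-3$ branches. Each site evolves from a rational base distribution at a chosen node, under a rational $4\times4$ rate matrix $Q$. The site belongs to one of $C$ rate classes, with rational multipliers $r_c\ge0$; a zero multiplier describes invariant sites. The class weights are fixed rationals or have a Dirichlet prior with rational parameters. The branch lengths $t_e$ have independent exponential priors of rational rate $\lambda$.

Suppose that $Q$ is diagonalizable with rational eigenvalues $-\mu_j\le0$. Choose a rational $\gamma>0$ such that every $r_c\mu_j/\gamma$ is an integer, and let $\kappa\geq1$ bound these integers.

\begin{corollary}\label{cor:tree}
The evidence of such a tree on $N$ sites is rational, and can be computed in $(4^s\kappa C)^{O(s+C)}L\log^2L$ bit operations. For the Jukes--Cantor model with one rate class and fixed $\lambda$, the evidences of all topologies on $s$ species can be computed in $2^{O(s^2)}N\log^3N$ bit operations.
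\end{corollary}

\begin{proof}
The spectral projectors $\Pi_j$ of $Q$ are rational. With $x_e=e^{-\gamma t_e}$,
\[
e^{r_cQt_e}=\sum_j\Pi_j\,x_e^{\,r_c\mu_j/\gamma},
\]
a polynomial in $x_e$ of degree at most $\kappa$. The prior probability that $x_e\le y$ is $y^{\lambda/\gamma}$, so $x_e$ is a Beta variable with parameters $(\lambda/\gamma,1)$. The probability of a site pattern is a sum, over classes and internal states, of products with one such factor per branch. After Eq.~\eqref{eq:stick} is used for the class weights, it is a polynomial of degree at most $\kappa(2s-3)+C-1$ in $d\le2s+C-4$ variables. There are at most $4^s$ patterns, and Theorem~\ref{thm:main}(a) gives the first bound. For Jukes--Cantor we may take $\kappa=1$ and $\tau=O(s)$, and the number of topologies is $2^{O(s\log s)}$.
\end{proof}

The condition on $Q$ holds for the Tamura--Nei model~\cite{TN} with positive rational parameters. There the rate into base $j$ is its frequency $\pi_j$ times $\rho_R$ between purines, times $\rho_Y$ between pyrimidines, and times $\rho$ otherwise. The matrix is reversible and hence diagonalizable. Its nonzero eigenvalues are
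\[
-\rho,\qquad-(\pi_R\rho_R+\pi_Y\rho),\qquad-(\pi_Y\rho_Y+\pi_R\rho),
\]
where $\pi_R$ and $\pi_Y$ are the total purine and pyrimidine frequencies. The HKY, F81, Kimura two-parameter and Jukes--Cantor models are special cases.

Outside the base-symmetric models, and whenever rates vary across sites, Ref.~\cite{BootLoops} computes an enclosure, and a comparison of trees is inconclusive if two enclosures overlap. For the models of Corollary~\ref{cor:tree} the comparison is one of exact fractions and is always decided.

\section{Lower bounds}\label{sec:lower}

The bound in Theorem~\ref{thm:main}(a) has one factor from the data and one from the model. We show that neither can be substantially lowered, even when the $P_k$ are probabilities.

\subsection{The length of the answer}

Suppose that $P_k\ge0$ and $\sum_kP_k\le1$ on the cube. The likelihood is then at most its value at the empirical frequencies, so
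\[
0<Z(u)\le\prod_k(u_k/N)^{u_k}=2^{-N\eta},
\]
where $\eta$ is the entropy of those frequencies in bits. The denominator of $Z(u)$ is therefore at least $2^{N\eta}$. If two outcomes each make up a fixed positive fraction of the sample, writing the fraction takes $\Omega(N)$ operations. For every such model and dataset, the dependence on $N$ in part~(a) is optimal up to $\log^3N$.

\subsection{The number of parameters}

Under the exponential time hypothesis, no algorithm decides whether a graph on $r$ vertices has a clique of size $d$ in time $f(d)\,r^{o(d)}$, for any computable $f$~\cite{Chen}. Encoding cliques in integrals is a known source of hardness~\cite{Baldoni}. The encoding below uses only $d$ variables.

\begin{proposition}
Under the exponential time hypothesis, no algorithm computes the evidence in time $f(d)\,(D+\tau+N)^{o(d)}$ with $f$ computable. This holds even for uniform priors, counts in $\{0,1\}$, and nonnegative polynomials that sum to one, given as lists of monomials.
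\end{proposition}

\begin{proof}
Take a graph on $r$ vertices and put $\xi_j=j/r$. Let $A(x,y)$ be the polynomial of degree less than $r$ in each variable for which $A(\xi_j,\xi_l)$ is the adjacency matrix. Let $W$ be the polynomial of degree at most $(d-1)(r-1)$ such that
\[
\int_0^1W(x)\,\varphi(x)\,dx=\sum_{j=1}^r\varphi(\xi_j)\qquad\text{whenever }\deg\varphi\le(d-1)(r-1).
\]
It exists because the Hilbert matrix is invertible. Both polynomials are found in polynomial time by linear algebra. The product $\prod_{i<j}A(x_i,x_j)$ has degree at most $(d-1)(r-1)$ in each variable, so
\begin{equation}
\int_{[0,1]^d}\prod_iW(x_i)\prod_{i<j}A(x_i,x_j)\,dx=d!\cdot\#\{\text{cliques of size }d\}.
\label{eq:clique}
\end{equation}

Call the factors of this integrand $Y_1,\dots,Y_M$, where $M=d(d+1)/2$. Let $B$ be a positive integer that bounds the sum of the absolute values of the coefficients of each. Define $P_k=(B+Y_k)/(2BM)$ for $k\le M$, and $P_{M+1}=1-\sum_{k\le M}P_k$. These polynomials are nonnegative on the cube and sum to one. Substituting $Y_k=2BM\,P_k-B$ writes Eq.~\eqref{eq:clique} as a combination of $2^M$ evidences with counts in $\{0,1\}$; any constant factors are simply pulled out. For these evidences $N\le M$, and $D$, $\tau$ and the input length are polynomial in $d$ and $r$. An algorithm with the stated cost would therefore count cliques in time $f'(d)\,r^{o(d)}$ for a computable $f'$.
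\end{proof}

\section{Conclusions}\label{sec:outlook}

For a fixed polynomial model, computing an exact evidence takes little longer, asymptotically, than writing it down. The exponent that grows with the number of parameters has moved from the sample size to the degree of the model, and under the exponential time hypothesis it cannot be removed from there. This strengthens the exact-evidence computation of Ref.~\cite{BootLoops} in both cost and range. Our comparison is with the methods as described in that paper, whose companion notes we have not seen. Its results on Feynman integrals and on the Watson integral are not affected.

The algorithm has not been implemented, and its constants matter. The mixture of two coins has $d=3$, $D=25$ and vectors of length $R=176{,}851$. The Jukes--Cantor quartet has $d=5$ and $D\le75$, so that $R$ may be as large as $\binom{455}{5}\approx1.6\times10^{11}$. The monomial count $(N+1)^5$ passes this value before two hundred sites, but dense matrices of this size are out of reach. Part~(a) is thus an asymptotic statement, and the matrix-free part~(b) is the natural starting point for a program. The degree $\kappa$ in Corollary~\ref{cor:tree} also grows with the denominators of the rates. Rate matrices with irrational eigenvalues and continuous distributions of rates fall outside the polynomial class, and we make no claim for them. Finding an auxiliary polynomial adapted to the shape of a tree, with a smaller space $V$, is the next step toward using the method on long alignments.

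\end{document}
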